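\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}

\title[From three charges to $k$]{From Three Charges to $k$: Maxwell's Bound for Positive Charges on a Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabrielov, D.~Novikov, T.~Novikov, and Shapiro showed that three positive
point charges have at most $6$ nondegenerate equilibria, and Moran and
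Cordella lowered this to Maxwell's value $4$.  Three noncollinear points
always lie on a circle.  We prove that Maxwell's bound $(k-1)^2$ holds for
any number $k$ of positive charges on a circle, for the potentials
$r^{-2\alpha}$ with $0<\alpha\leq1$.  For the Coulomb potential, the circle
may be replaced by any oval whose curvature varies by a factor of at most
$3$.  In these cases $(k-1)^2$ is the exact number of complex equilibria in
a natural domain.  For three charges we also remove the assumption of a
common force law: the bound $4$ holds when each charge has its own
arbitrary positive exponent or its own Yukawa potential.  No nondegeneracy
is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

J.~C.~Maxwell claimed in \cite[\S~113]{Ma} that the field of $k$ point
charges in $\R^3$ has at most $(k-1)^2$ isolated equilibrium points.  In
this generality the claim is false: Arathoon, Ball, and Kvalheim \cite{ABK}
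found five positive charges with at least $24$ nondegenerate equilibria.
It remains to understand for which configurations Maxwell's number is a
valid bound, and why.

For the Coulomb potential, the upper bounds in \cite{GNS,Zo,EFO,EP} grow at
least exponentially with $k$.  For example, Enciso and Peralta-Salas
\cite{EP} proved that $k$ positive charges have at most
$2^{k-4}(k-1)(9k^2+9k+10)$ equilibria.  The bounds for coplanar charges in
\cite{Ki,ERR} are exponential as well.  The special case of equal charges
at the vertices of a regular polygon was studied in \cite{Bi}.

Much more is known for three positive charges with potential
$r^{-2\alpha}$, $\alpha>0$.  The bound $12$ of \cite{GNS} was reduced to
$6$ by Gabrielov, D.~Novikov, T.~Novikov, and Shapiro \cite{GNNS}, and then
to the sharp value $4$ by Moran and Cordella \cite{MC}.  For the Coulomb
potential the value $4$ had been obtained by Tsai \cite{Ts} for charges of
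equal magnitude, and later in work of Kintali, Uyar, and Besevic, which is
described in the introduction of \cite{MC}.  The purpose of this note is
to show that the three-charge bound is the case $k=3$ of a theorem about
any number of charges.

We use the following notation.  Positive charges $\zeta_1,\dots,\zeta_k$
are placed at distinct points $a_1,\dots,a_k\in\R^n$, where $k,n\geq2$.
Each charge may have its own exponent, so that
\begin{equation}\label{eq:potential}
  V=\sum_{j=1}^{k}\zeta_j\rho_j^{-\alpha_j},
  \qquad \rho_j=|x-a_j|^2,
  \qquad \alpha_j>0.
\end{equation}
The Coulomb potential corresponds to $\alpha_1=\dots=\alpha_k=1/2$.  An
\emph{equilibrium} is any critical point of $V$, degenerate or not;
finiteness is part of the conclusion in all statements below.

\begin{theorem}\label{thm:main}
Let $k$ positive charges lie on a circle in $\R^n$.  Suppose that
$\alpha_j\leq1$ for all $j$, or that $k\leq3$.  Then the potential
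\eqref{eq:potential} has at most $(k-1)^2$ equilibria.
\end{theorem}

For four Coulomb charges on a circle this gives $9$, where \cite{EP} gives
$570$.  Each of the two cases of Theorem~\ref{thm:main} follows from a more
general statement.  By an \emph{oval} we mean a closed convex plane curve
of class $C^2$ with positive curvature $\kappa$.

\begin{theorem}\label{thm:oval}
Let $0<\alpha\leq1$, and let $\Gamma\subset\R^n$ be an oval such that
\begin{equation}\label{eq:pinching}
  \frac{\max\kappa}{\min\kappa}
  \leq\cot^2\frac{\pi\alpha}{2(\alpha+1)}.
\end{equation}
If $k$ positive charges lie on $\Gamma$ and $\alpha_j\leq\alpha$ for all
$j$, then the potential \eqref{eq:potential} has at most $(k-1)^2$
equilibria.
\end{theorem}

The right-hand side of \eqref{eq:pinching} equals $1$ for $\alpha=1$,
equals $3$ for the Coulomb exponent, and tends to infinity as $\alpha\to0$.

For the second statement, call a real-analytic function
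$\varphi\colon(0,\infty)\to\R$ an \emph{admissible law} if $\varphi'<0$ and
the function $f=-1/\varphi'$ satisfies
\begin{equation}\label{eq:admissible}
  f(0+)=0,\qquad f'>0,\qquad f''>0,\qquad \log f'\text{ is concave}.
\end{equation}
All power laws $\zeta\rho^{-\alpha}$ and all Yukawa laws
$\zeta e^{-\mu\sqrt\rho}/\sqrt\rho$, with $\zeta,\alpha,\mu>0$, are
admissible; see Section~\ref{sec:three}.

\begin{theorem}\label{thm:three}
For any three distinct points of $\R^n$ and any admissible laws
$\varphi_1,\varphi_2,\varphi_3$, the potential
$\varphi_1(\rho_1)+\varphi_2(\rho_2)+\varphi_3(\rho_3)$ has at most $4$
equilibria.
\end{theorem}

To prove Theorem~\ref{thm:oval}, we treat $z$ and $\bar z$ as independent
variables.  This device is familiar from B\'ezout counts for harmonic
polynomials \cite{Wi}.  Our equations are multivalued and in general
transcendental, and the key step is a half-plane lemma which confines the
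solutions of one branch to a bounded domain.  It allows us to deform all
exponents to zero, where the count reduces to the Gauss--Lucas theorem.
This argument occupies Sections~\ref{sec:reduction}--\ref{sec:count}.

Theorem~\ref{thm:three} is proved independently in
Section~\ref{sec:three}.  There the scheme is that of Moran and Cordella
\cite{MC}: two minima are excluded by comparing the Hessians at the ends
of the segment joining them.  Their comparison uses the homogeneity of a
common power law.  We replace it by an inequality that needs only
\eqref{eq:admissible}.

\section{Reduction to a complex system}\label{sec:reduction}

For any potential $V=\sum_j\varphi_j(\rho_j)$ with $\varphi_j'<0$, we have
\begin{equation}\label{eq:gradient}
  \nabla V(x)=-2\sum_{j=1}^k g_j\,(x-a_j),
  \qquad g_j=-\varphi_j'(\rho_j)>0.
\end{equation}
Thus an equilibrium is a convex combination of $a_1,\dots,a_k$ with
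positive coefficients.  Moreover, the equilibria are exactly the critical
points of the restriction of $V$ to the affine span of the charges.

Until the end of Section~\ref{sec:count}, the hypotheses of
Theorem~\ref{thm:oval} are in force.  Identify the plane of $\Gamma$ with
$\C$.  Let $D$ be the open domain bounded by $\Gamma$, and put
$K=D\cup\Gamma$ and $A=\{a_1,\dots,a_k\}$.  Since $K$ is strictly convex,
all equilibria lie in $D$.

The set $K\setminus\{a_j\}$ lies in an open half-plane bounded by the
tangent to $\Gamma$ at $a_j$.  Fix a holomorphic branch $L_j(z)$ of
$\log(z-a_j)$ in this half-plane.  For $0\leq t\leq1$ and
$z,w\in K\setminus A$, define
\begin{equation}\label{eq:weights}
  m_j=m_j(t,z,w)
  =\alpha_j\zeta_j
   \exp\Bigl(-t\alpha_j\bigl(L_j(z)+\overline{L_j(w)}\bigr)\Bigr).
\end{equation}
This number does not depend on the choice of the branch.  Set
\begin{equation}\label{eq:FG}
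  F_t(z,w)=\sum_{j=1}^k\frac{m_j}{z-a_j},
  \qquad
  G_t(z,w)=\sum_{j=1}^k\frac{m_j}{\bar w-\bar a_j}.
\end{equation}
We regard $(z,\bar w)$ as the complex coordinates on $D\times D$.  In these
coordinates $F_t$ and $G_t$ are holomorphic.  They satisfy
\begin{equation}\label{eq:symmetry}
  G_t(z,w)=\overline{F_t(w,z)},
\end{equation}
and on the diagonal
\begin{equation}\label{eq:diagonal}
  F_1(z,z)=-\frac{\partial V}{\partial z},
  \qquad
  G_1(z,z)=-\frac{\partial V}{\partial\bar z}.
\end{equation}
Hence the equilibria are the solutions of $F_1=G_1=0$ with $w=z$, and
Theorem~\ref{thm:oval} is a consequence of the following exact count.

\begin{proposition}[Complex count]\label{prop:count}
The system $F_1=G_1=0$ has finitely many solutions in $D\times D$, and the
sum of their multiplicities is $(k-1)^2$.
\end{proposition}

Section~\ref{sec:halfplane} studies the system on the boundary of
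$D\times D$, and Section~\ref{sec:count} completes the count.

\section{A half-plane at every boundary point}\label{sec:halfplane}

Orient $\Gamma$ counterclockwise.  For distinct points $z,a\in\Gamma$, let
$\theta,\vartheta\in(0,\pi)$ be the angles, at $z$ and at $a$ respectively,
between the chord $[z,a]$ and the counterclockwise arc from $z$ to $a$.
Explicitly, rotate the plane so that $a-z$ is a positive real number.  Then
the oriented unit tangents at $z$ and $a$ are $e^{-i\theta}$ and
$e^{i\vartheta}$.  On a circle $\theta=\vartheta$, and the next lemma is
immediate.

\begin{lemma}\label{lem:angles}
Condition \eqref{eq:pinching} implies
\begin{equation}\label{eq:angles}
  \alpha\vartheta\leq\theta,
  \qquad
  \alpha(\pi-\vartheta)\leq\pi-\theta.
\end{equation}
\end{lemma}

\begin{proof}
Keep the normalization $a-z>0$, and let $R(\tau)$ be the radius of
curvature at the point with unit tangent $e^{i\tau}$.  The points $z$ and
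$a$ have the same imaginary part.  Integration along the two arcs joining
them therefore gives
\[
  \int_{-\theta}^{\vartheta}R(\tau)\sin\tau\dd\tau=0,
  \qquad
  \int_{\vartheta}^{2\pi-\theta}R(\tau)\sin\tau\dd\tau=0.
\]
Splitting the first integral at $0$ and the second at $\pi$, we obtain
\begin{align*}
  (1-\cos\vartheta)\min R&\leq(1-\cos\theta)\max R,\\
  (1+\cos\theta)\min R&\leq(1+\cos\vartheta)\max R.
\end{align*}
Put $y_0=\pi/(2\alpha+2)$ and $c=\cot(\alpha y_0)$.  By
\eqref{eq:pinching}, $\max R\leq c^2\min R$, and so
\[
  \sin\frac\vartheta2\leq c\sin\frac\theta2,
  \qquad
  \cos\frac\theta2\leq c\cos\frac\vartheta2.
\]
Suppose that $\theta<\alpha\vartheta$.  Then $y=\vartheta/2\in(0,\pi/2)$
satisfies
\begin{equation}\label{eq:two-ratios}
  \frac{\sin y}{\sin\alpha y}<c,
  \qquad
  \frac{\cos\alpha y}{\cos y}<c.
\end{equation}
On $(0,\pi/2)$, the logarithmic derivatives of these two ratios are
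$\cot y-\alpha\cot\alpha y\leq0$ and $\tan y-\alpha\tan\alpha y\geq0$.
Both ratios equal $c$ at $y_0$, because $y_0+\alpha y_0=\pi/2$.  Thus the
first inequality in \eqref{eq:two-ratios} forces $y>y_0$, while the second
forces $y<y_0$.  This contradiction proves $\alpha\vartheta\leq\theta$.

Reflection in the chord preserves \eqref{eq:pinching} and replaces
$(\theta,\vartheta)$ by $(\pi-\theta,\pi-\vartheta)$.  This gives the other
inequality.
\end{proof}

\begin{lemma}[Half-plane lemma]\label{lem:halfplane}
Let $z\in\Gamma\setminus A$, and let $T$ be the oriented unit tangent at
$z$.  For all $w\in K\setminus A$, all $t\in[0,1]$, and all $j$,
\begin{equation}\label{eq:halfplane}
  \im\frac{T\,m_j(t,z,w)}{z-a_j}>0.
\end{equation}
In particular, $F_t(z,w)\neq0$.
\end{lemma}

\begin{proof}
The expression in \eqref{eq:halfplane} is unchanged by rotations of the
plane, so we may assume that $a_j-z>0$.  Let $\theta,\vartheta$ be the
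angles associated with $z$ and $a_j$.  Then
\[
  \frac{T}{z-a_j}=\frac{e^{i(\pi-\theta)}}{|z-a_j|}.
\]
The set $K\setminus\{a_j\}$ lies strictly to the left of the oriented
tangent at $a_j$.  We may therefore take the branch with
$\vartheta<\im L_j<\vartheta+\pi$, for which $\im L_j(z)=\pi$.  It follows
that
\[
  \psi:=\im L_j(z)-\im L_j(w)\in(-\vartheta,\pi-\vartheta).
\]
Since $0\leq t\alpha_j\leq\alpha$, Lemma~\ref{lem:angles} gives
\begin{equation}\label{eq:phase}
  0\leq\theta-\alpha\vartheta
  <\theta+t\alpha_j\psi
  <\theta+\alpha(\pi-\vartheta)\leq\pi.
\end{equation}
By \eqref{eq:weights}, the number $Tm_j/(z-a_j)$ is nonzero and has
argument $\pi-(\theta+t\alpha_j\psi)$, which lies in $(0,\pi)$.
\end{proof}

\section{Deformation to the logarithmic potential}\label{sec:count}

Lemma~\ref{lem:halfplane} says nothing about the charges themselves.  To
exclude them we need both equations.

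\begin{lemma}\label{lem:compact}
The set
\[
  Z=\{(t,z,w)\in[0,1]\times D\times D:\ F_t(z,w)=G_t(z,w)=0\}
\]
is compact.
\end{lemma}

\begin{proof}
Consider a sequence of points $(t,z,w)\in Z$ converging to
$(t_*,z_*,w_*)\in[0,1]\times K\times K$.  We first show that
$z_*,w_*\notin A$.  By \eqref{eq:symmetry}, $Z$ is invariant under the
exchange of $z$ and $w$, so it is enough to rule out $z_*=a_p$.  The moduli
\[
  |m_j|=\alpha_j\zeta_j\bigl(|z-a_j|\,|w-a_j|\bigr)^{-t\alpha_j}
\]
are bounded below by a positive constant, because $K$ is bounded.  If
$a_j\notin\{z_*,w_*\}$, then $|m_j|$ is also bounded above along the
sequence.

Suppose that $z_*=a_p$ and $w_*\notin A\setminus\{a_p\}$.  Then the $p$th
term of $F_t$ tends to infinity and all other terms stay bounded.  This
contradicts $F_t=0$.

Suppose that $z_*=a_p$ and $w_*=a_q$ with $q\neq p$.  Then the equations
$F_t=0$ and $G_t=0$ give, respectively,
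\[
  \frac{|m_p|}{|z-a_p|}\leq C|m_q|,
  \qquad
  \frac{|m_q|}{|w-a_q|}\leq C|m_p|,
\]
with $C$ constant along the sequence.  Multiplying these inequalities, we
get $1\leq C^2|z-a_p|\,|w-a_q|$, although the right-hand side tends to
zero.

Thus $z_*,w_*\notin A$.  By continuity and \eqref{eq:symmetry},
\[
  F_{t_*}(z_*,w_*)=F_{t_*}(w_*,z_*)=0.
\]
Lemma~\ref{lem:halfplane} shows that neither $z_*$ nor $w_*$ lies on
$\Gamma$.  Hence the limit belongs to $Z$.
\end{proof}

We use two standard facts.  A compact complex-analytic subset of a domain
in $\C^N$ is finite.  At an isolated zero of a holomorphic map from a domain
in $\C^N$ to $\C^N$, the local topological degree equals the multiplicity,
which is a positive integer; see \cite[Chapter~5]{GH}.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By Lemma~\ref{lem:compact}, there is an open set $\Omega$, relatively
compact in $D\times D$, which contains all zeros of all the maps
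$(F_t,G_t)$, $0\leq t\leq1$.  Each of these maps has a compact, hence
finite, zero set.  The total multiplicity of its zeros is its Brouwer
degree on $\Omega$ over $0$.  As there are no zeros on $\partial\Omega$,
this degree does not depend on $t$.

At $t=0$ the variables separate:
\[
  F_0(z,w)=h(z),\qquad G_0(z,w)=\overline{h(w)},
  \qquad
  h(z)=\sum_{j=1}^k\frac{\alpha_j\zeta_j}{z-a_j}.
\]
The numerator of $h$ has degree exactly $k-1$ and does not vanish on $A$.
At each of its roots,
\[
  \sum_{j=1}^k\frac{\alpha_j\zeta_j}{|z-a_j|^2}\,(z-a_j)
  =\overline{h(z)}=0.
\]
So each root is a convex combination of the $a_j$ with positive
coefficients, and lies in $D$.  The zeros of $(F_0,G_0)$ are the ordered
pairs of roots, and the multiplicity of a pair is the product of the two
multiplicities.  Their sum is $(k-1)^2$.
\end{proof}

This proves Theorem~\ref{thm:oval}.  Because the count includes
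multiplicities, it also controls nearby configurations, which need not be
coplanar.

\begin{corollary}\label{cor:open}
Every configuration as in Theorem~\ref{thm:oval} has a neighborhood in the
space $(\R^n\times\R_{>0}\times\R_{>0})^k$ of positions, charges, and
exponents, throughout which there are at most $(k-1)^2$ equilibria.
\end{corollary}

\begin{proof}
Let the plane of $\Gamma$ be $x_3=\dots=x_n=0$.  For $l\geq3$,
\eqref{eq:gradient} gives $\partial V/\partial x_l=-2x_l\sum_jg_j$, and the
sum does not vanish at an equilibrium.  Hence, by \eqref{eq:diagonal}, each
equilibrium $z$ is an isolated zero of the complexified gradient in $\C^n$,
with the same multiplicity $\nu(z)$ as the zero $(z,z)$ of $(F_1,G_1)$.
After a small change of the parameters, a fixed small ball about $z$
contains at most $\nu(z)$ equilibria.

There are no equilibria outside these balls.  Indeed, the equilibria of
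nearby configurations lie in a fixed bounded set and stay uniformly away
from the charges, so they can accumulate only at equilibria of the original
configuration.  Finally, $\sum_z\nu(z)\leq(k-1)^2$ by
Proposition~\ref{prop:count}.
\end{proof}

\section{Three charges with different force laws}\label{sec:three}

We begin by checking the examples of admissible laws.  For
$\varphi=\zeta\rho^{-\alpha}$ we have $f=\rho^{\alpha+1}/(\alpha\zeta)$,
and \eqref{eq:admissible} is clear.  For the Yukawa law we may rescale so
that $\mu=1$ and $f=r^3e^r/(1+r)$, where $r=\sqrt\rho$.  Differentiation
with respect to $\rho$ gives
\[
  f'=\frac{re^r(r^2+3r+3)}{2(1+r)^2},
  \qquad
  \frac{2f''}{f'}=\frac{1+r^{-2}}{1+r}+\frac{2+3r^{-1}}{r^2+3r+3}.
\]
The last expression is positive and decreasing, as required.

\begin{lemma}\label{lem:law}
Let $f$ satisfy \eqref{eq:admissible}, and let $0<b<c$.  Define $\ell>0$,
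$S>0$, and $\tau\in\R$ by
\[
  e^{2\ell}=\frac{f(c)}{f(b)},
  \qquad
  Se^{\tau}=(c-b)\frac{f'(b)}{f(b)},
  \qquad
  Se^{-\tau}=(c-b)\frac{f'(c)}{f(c)}.
\]
Then $0\leq\tau<\ell$ and $S\leq2\sinh\ell$.
\end{lemma}

\begin{proof}
Since $\log f'$ is concave, $f'(\rho-u)/f'(\rho)$ is nondecreasing in
$\rho>u$ for each fixed $u>0$.  Therefore
\[
  \frac{f(\rho)}{f'(\rho)}=\int_0^\rho\frac{f'(\rho-u)}{f'(\rho)}\dd u
\]
is nondecreasing, which means that $\tau\geq0$.  Next,
$e^{2\tau}=e^{2\ell}f'(b)/f'(c)<e^{2\ell}$ because $f''>0$.  Finally,
concavity of $\log f'$ gives, for $0\leq u\leq c-b$,
\[
  \frac{f'(b+u)+f'(c-u)}{2}\geq\sqrt{f'(b+u)f'(c-u)}\geq\sqrt{f'(b)f'(c)}.
\]
Integrate in $u$ and divide by $\sqrt{f(b)f(c)}$.  The result is
$2\sinh\ell\geq S$.
\end{proof}

For power laws with a common exponent, the next statement is
\cite[Theorem~1.1]{MC}.  The first step of the proof below is a form of
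their Lemma~3.2, and the passage from sums over pairs to a product by the
Cauchy--Schwarz inequality also appears in their Lemma~5.2.

\begin{proposition}[One-minimum proposition]\label{prop:one-minimum}
Let $a_1,\dots,a_k$ be affinely independent, with affine span $\Pi$, and
let $\varphi_1,\dots,\varphi_k$ be admissible laws.  Then the restriction
of $V=\sum_i\varphi_i(\rho_i)$ to $\Pi$ has at most one critical point with
positive semidefinite Hessian.
\end{proposition}

\begin{proof}
Suppose that $x\neq\hat x$ are two such points, and put
$\delta=|x-\hat x|^2$.  Let $f_i=-1/\varphi_i'$.  At the point $x$, set
\[
  g_i=\frac1{f_i(\rho_i)},
  \qquad
  \lambda_i=\frac{g_i}{g_1+\dots+g_k},
  \qquad
  \sigma_i=\frac{f_i'(\rho_i)}{f_i(\rho_i)}.
\]
A hat denotes the corresponding quantity at $\hat x$.  By
\eqref{eq:gradient}, $x=\sum_i\lambda_ia_i$ and
$\hat x=\sum_i\hat\lambda_ia_i$.  We shall obtain contradictory estimates
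for
\begin{equation}\label{eq:M}
  M=\min_{s\in\R}\sum_i
     \frac{(\hat\lambda_i-s\lambda_i)^2}{\lambda_i\sigma_i},
  \qquad
  \widehat M=\min_{s\in\R}\sum_i
     \frac{(\lambda_i-s\hat\lambda_i)^2}{\hat\lambda_i\hat\sigma_i}.
\end{equation}

\smallskip\noindent\emph{Step 1: the upper estimate.}
Since $\varphi_i''(\rho_i)=g_i\sigma_i$, the condition on the Hessian at
$x$ reads
\begin{equation}\label{eq:psd}
  |v|^2\leq2\sum_i\lambda_i\sigma_i\bigl(v\cdot(a_i-x)\bigr)^2
  \qquad\text{for all $v$ parallel to $\Pi$}.
\end{equation}
Let $s$ attain the minimum $M$, and put
$p_i=(\hat\lambda_i-s\lambda_i)/(\lambda_i\sigma_i)$.  Stationarity in $s$
gives $\sum_i\lambda_ip_i=0$.  By affine independence, there is an affine
function on $\Pi$ with value $p_i$ at each $a_i$.  It vanishes at $x$, so
$p_i=v\cdot(a_i-x)$ for some $v$ parallel to $\Pi$.  Hence
\[
  M=\sum_i\lambda_i\sigma_ip_i^2
   =\sum_i(\hat\lambda_i-s\lambda_i)p_i
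   =v\cdot(\hat x-x).
\]
By \eqref{eq:psd}, $M^2\leq|v|^2\delta\leq2M\delta$.  The same reasoning
applies at $\hat x$, and so
\begin{equation}\label{eq:upper}
  M\leq2\delta,
  \qquad
  \widehat M\leq2\delta.
\end{equation}

\smallskip\noindent\emph{Step 2: reduction to pairs of charges.}
Put $d_i=\hat\rho_i-\rho_i$.  Expanding the squared distances, we find
\begin{equation}\label{eq:parallel-axis}
  \sum_i\lambda_id_i=\delta,
  \qquad
  \sum_i\hat\lambda_id_i=-\delta.
\end{equation}
In particular, the sets $I=\{i:d_i>0\}$ and $J=\{j:d_j<0\}$ are nonempty.
For $i\in I\cup J$, define
\begin{gather*}
  e_i=(\lambda_i+\hat\lambda_i)|d_i|,
  \qquad
  u_i=\frac{\lambda_i}{\lambda_i+\hat\lambda_i},
  \qquad
  \hat u_i=1-u_i,\\
  P_i=|d_i|\sigma_i,
  \qquad
  \widehat P_i=|d_i|\hat\sigma_i.
\end{gather*}
By \eqref{eq:parallel-axis}, the sums $\sum_{i\in I}e_i$ and
$\sum_{j\in J}e_j$ have a common value $E>0$.  From now on $i\in I$ and
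$j\in J$.  The weights $c_{ij}=e_ie_j/E$ satisfy $\sum_jc_{ij}=e_i$ and
$\sum_ic_{ij}=e_j$.  The first identity in \eqref{eq:parallel-axis} thus
becomes
\begin{equation}\label{eq:delta-pairs}
  \delta=\sum_{i,j}c_{ij}(u_i-u_j).
\end{equation}
Dropping from \eqref{eq:M} the terms with indices outside $I\cup J$, we get
\[
  M\geq\min_s\sum_{i,j}c_{ij}
  \left[\frac{u_i}{P_i}\Bigl(\frac{\hat u_i}{u_i}-s\Bigr)^2
       +\frac{u_j}{P_j}\Bigl(\frac{\hat u_j}{u_j}-s\Bigr)^2\right].
\]
Minimize each bracket separately, and treat $\widehat M$ in the same way.
This gives
\begin{equation}\label{eq:M-pairs}
  M\geq\sum_{i,j}c_{ij}\frac{(u_i-u_j)^2}{u_iu_jN_{ij}},
  \qquad
  \widehat M\geq\sum_{i,j}c_{ij}
     \frac{(u_i-u_j)^2}{\hat u_i\hat u_j\widehat N_{ij}},
\end{equation}
where $N_{ij}=P_iu_j+P_ju_i$ and
$\widehat N_{ij}=\widehat P_i\hat u_j+\widehat P_j\hat u_i$.

\smallskip\noindent\emph{Step 3: the estimate for one pair.}
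Apply Lemma~\ref{lem:law} to $f_i$ on $[\rho_i,\hat\rho_i]$ and to $f_j$ on
$[\hat\rho_j,\rho_j]$.  In the notation of that lemma,
\begin{equation}\label{eq:P}
  P_i=S_ie^{\tau_i},\quad
  \widehat P_i=S_ie^{-\tau_i},\qquad
  P_j=S_je^{-\tau_j},\quad
  \widehat P_j=S_je^{\tau_j}.
\end{equation}
Moreover,
$u_i\hat u_j/(\hat u_iu_j)=g_i\hat g_j/(\hat g_ig_j)=e^{2(\ell_i+\ell_j)}$,
and hence
\begin{equation}\label{eq:u-difference}
  u_i-u_j=u_i\hat u_j-\hat u_iu_j
  =2\sqrt{u_iu_j\hat u_i\hat u_j}\,\sinh(\ell_i+\ell_j)>0.
\end{equation}
Since $\tau_i,\tau_j\geq0$, we have $P_i\geq\widehat P_i$ and
$P_j\leq\widehat P_j$.  Therefore
\[
  \frac{N_{ij}}{P_i+P_j}+\frac{\widehat N_{ij}}{\widehat P_i+\widehat P_j}
  =1-(u_i-u_j)
   \left(\frac{\widehat P_j}{\widehat P_i+\widehat P_j}
        -\frac{P_j}{P_i+P_j}\right)\leq1.
\]
The product of the two fractions on the left is then at most $1/4$.  Using
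\eqref{eq:P} and the bounds $S\leq2\sinh\ell$ and $0\leq\tau<\ell$, we
obtain
\begin{align}
  4N_{ij}\widehat N_{ij}
  &\leq S_i^2+S_j^2+2S_iS_j\cosh(\tau_i+\tau_j)\notag\\
  &<4\bigl(\sinh^2\ell_i+\sinh^2\ell_j
      +2\sinh\ell_i\sinh\ell_j\cosh(\ell_i+\ell_j)\bigr)\notag\\
  &=4\sinh^2(\ell_i+\ell_j).\label{eq:NN}
\end{align}

Now apply the Cauchy--Schwarz inequality to \eqref{eq:M-pairs}, and then
use \eqref{eq:u-difference}, \eqref{eq:NN}, and \eqref{eq:delta-pairs}:
\[
  \sqrt{M\widehat M}
  \geq\sum_{i,j}c_{ij}(u_i-u_j)\,
       \frac{2\sinh(\ell_i+\ell_j)}{\sqrt{N_{ij}\widehat N_{ij}}}
  >2\delta.
\]
This contradicts \eqref{eq:upper}.
\end{proof}

What remains is the index count used in \cite{GNNS,MC}.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If $f$ satisfies \eqref{eq:admissible}, then $\rho f'>f$, and
$f(\rho)=O(\rho)$ as $\rho\to0$.

Suppose first that the charges are collinear.  Along their line, the second
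derivative of $V$ is $2\sum_j(2\rho_jf_j'-f_j)/f_j^2>0$.  Each interval
between consecutive charges thus contains at most one equilibrium, and by
\eqref{eq:gradient} there are no others.

Otherwise, restrict $V$ to the plane of the charges.  There
\[
  \Delta V=4\sum_j\frac{\rho_jf_j'-f_j}{f_j^2}>0.
\]
Consequently, at an equilibrium which is not a nondegenerate saddle, the
Hessian is positive semidefinite and nonzero.  By
Proposition~\ref{prop:one-minimum}, there is at most one such exceptional
point $x_0$.

The field of the $j$th charge has magnitude $2\sqrt{\rho_j}/f_j(\rho_j)$,
which tends to infinity at $a_j$.  Hence the equilibria form a compact
real-analytic set, and this set has finitely many connected components.
All its points other than $x_0$ are isolated, so it is finite.

The gradient has winding number $1$ on a large circle and on a small circle
about each charge.  The indices of the equilibria therefore add up to
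$1-3=-2$.  If $x_0$ exists, the splitting lemma gives local coordinates
$(\xi,\eta)$ at $x_0$ in which $V=\xi^2+\chi(\eta)$, so its index is at most
$1$.  Each nondegenerate saddle has index $-1$.  There are thus at most
three such saddles, and at most four equilibria.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If all $\alpha_j\leq1$, apply Theorem~\ref{thm:oval} to the circle with
$\alpha=1$.  If $k=3$, apply Theorem~\ref{thm:three}.  If $k=2$, the
collinear argument above gives at most one equilibrium.
\end{proof}

\section{Sharpness and limits of the method}\label{sec:sharpness}

For $k=3$ the bounds are attained: three equal charges at the vertices of
an equilateral triangle have four equilibria for every common exponent
\cite[Theorem~1.3]{MC}.  For general $k$, Proposition~\ref{prop:count} is an
equality.  The only loss in Theorem~\ref{thm:oval} therefore comes from
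multiple solutions and from solutions with $w\neq z$.  We do not know
whether $(k-1)^2$ real equilibria can occur in Theorem~\ref{thm:oval} for
any $k\geq4$.

The restriction $\alpha\leq1$ cannot be removed from the half-plane lemma.
As $w$ varies in $D$, the angle $\psi$ in its proof fills an interval of
length $\pi$.  At $t=1$ the argument of the $j$th term then fills an
interval of length $\alpha_j\pi$, and for $\alpha_j>1$ no fixed half-plane
contains all values of this term.

\section{Final remarks}

\noindent
{\bf 1.} The natural common extension of our results would be the bound
$(k-1)^2$ for all coplanar positive charges and all $\alpha>0$.  We have not
proved this.  For $k\geq4$, our argument covers neither arbitrary exponents
on a circle nor arbitrary Coulomb charges in convex position.

\noindent
{\bf 2.} Khavinson and \'Swi\k{a}tek \cite{KS} proved that an equation
$p(z)=\bar z$, with $p$ a polynomial of degree $d\geq2$, has at most $3d-2$
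solutions, although its complexification has $d^2$.  With $d=k-1$, this
suggests asking whether $k$ positive Coulomb charges on a circle have at
most $3k-5$ equilibria.  This is only an analogy, but the two bounds agree
for $k=2$ and $k=3$.

\begin{thebibliography}{GNNS}

\bibitem[ABK]{ABK}
P.~Arathoon, G.~Ball, and M.~D.~Kvalheim,
\emph{The Maxwell conjecture is false}, arXiv:2607.27197.

\bibitem[Bi]{Bi}
M.~Bilogliadov,
\emph{Equilibria of the field generated by point charges}, arXiv:1404.7198.

\bibitem[EFO]{EFO}
H.~Edelsbrunner, C.~Fillmore, and G.~Oliveira,
\emph{Counting equilibria of the electrostatic potential},
Proc. Lond. Math. Soc. (3) \textbf{132} (2026), e70163.

\bibitem[EP]{EP}
A.~Enciso and D.~Peralta-Salas,
\emph{The finiteness conjecture for equilibria of electric fields generated
by point charges of one sign}, arXiv:2609.03965.

\bibitem[ERR]{ERR}
T.~Erd\'elyi, J.~Rosenblatt, and R.~Rosenblatt,
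\emph{The zero set of an electric field from a finite number of point
charges}, arXiv:2106.04706.

\bibitem[GNNS]{GNNS}
A.~Gabrielov, D.~Novikov, T.~Novikov, and B.~Shapiro,
\emph{From 12 to 6: sharpening the three-charge bound in Maxwell's problem},
arXiv:2607.28785.

\bibitem[GNS]{GNS}
A.~Gabrielov, D.~Novikov, and B.~Shapiro,
\emph{Mystery of point charges},
Proc. Lond. Math. Soc. (3) \textbf{95} (2007), 443--472.

\bibitem[GH]{GH}
P.~Griffiths and J.~Harris,
\emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[KS]{KS}
D.~Khavinson and G.~\'Swi\k{a}tek,
\emph{On the number of zeros of certain harmonic polynomials},
Proc. Amer. Math. Soc. \textbf{131} (2003), 409--414.

\bibitem[Ki]{Ki}
K.~Killian,
\emph{A remark on Maxwell's conjecture for planar charges},
Complex Var. Elliptic Equ. \textbf{54} (2009), 1073--1078.

\bibitem[Ma]{Ma}
J.~C.~Maxwell,
\emph{A Treatise on Electricity and Magnetism}, vol.~1,
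Clarendon Press, Oxford, 1873.

\bibitem[MC]{MC}
S.~Moran and F.~Cordella,
\emph{A sharp four-equilibrium bound for three positive Riesz charges and
uniqueness of the minimum on a simplex}, arXiv:2612.22234.

\bibitem[Ts]{Ts}
Y.-L.~Tsai,
\emph{Maxwell's conjecture on three point charges with equal magnitudes},
Phys. D \textbf{309} (2015), 86--98.

\bibitem[Wi]{Wi}
A.~S.~Wilmshurst,
\emph{The valence of harmonic polynomials},
Proc. Amer. Math. Soc. \textbf{126} (1998), 2077--2081.

\bibitem[Zo]{Zo}
V.~Zolotov,
\emph{Upper bounds for the number of isolated critical points via
Thom--Milnor theorem}, arXiv:2307.00312.

\end{thebibliography}

\end{document}
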